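\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M_\sigma(\Sigma)}
\newcommand{\I}{\mathcal I}

\begin{document}

\title[Equilibrium states for products of matrices]
{A short proof of the structure theorem for equilibrium states of
matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and K\"aenm\"aki proved that, at each $q>0$, the pressure function of a
non-trivial finite family of $d\times d$ matrices has at most $d$ ergodic
equilibrium states, namely the Gibbs measures of the irreducible diagonal
blocks of maximal pressure. We give a short self-contained proof. The Gibbs
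measure comes from a series over finite words, and its uniqueness follows by
running the same construction a second time with one word penalized. No
mixing estimate or variational principle is required.
\end{abstract}

\maketitle

\section{Introduction and results}

The purpose of this note is to give a simpler proof of the theorem of Feng
and K\"aenm\"aki \cite[Theorem 1.7]{FK11} on the equilibrium states of
products of arbitrary real or complex matrices. We first fix the notation
and state the theorem, and then compare our argument with the earlier ones.

Write $\Sigma=\{1,\ldots,\ell\}^{\mathbb N}$, let $\sigma$ be the left shift,
and let $\M$ be the space of $\sigma$-invariant Borel probability measures
with the weak-star topology. The entropy of $\mu\in\M$ is $h(\mu)$. The set
of words of length $n$ is $\Sigma_n$, and $\Sigma^*=\bigcup_{n\ge0}\Sigma_n$
includes the empty word $\varnothing$. A word $J$ has length $|J|$ and
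determines the cylinder $[J]$. We put $\log0=-\infty$, and in sums weighted
by $\mu([J])$ we omit the terms with $\mu([J])=0$.

Let $\F$ be $\R$ or $\C$, and let $\{M_i\}_{i=1}^\ell$ be $d\times d$
matrices over $\F$. Put $M_J=M_{j_1}\cdots M_{j_n}$ for $J=j_1\cdots j_n$,
with $M_\varnothing$ the identity, and let $\|\cdot\|$ be the Euclidean
operator norm. For $q>0$ and $\mu\in\M$, the \emph{pressure} and the
\emph{Lyapunov exponent} are
\begin{align}
P(q)&=\lim_{n\to\infty}\frac1n\log\sum_{J\in\Sigma_n}\|M_J\|^q,
\label{e-P}\\
M_*(\mu)&=\lim_{n\to\infty}\frac1n\sum_{J\in\Sigma_n}\mu([J])\log\|M_J\|.
\label{e-M}
\end{align}
By sub-additivity, both limits exist in $[-\infty,\infty)$ and equal the
infima over $n$. The \emph{$q$-equilibrium states} of $P$ are the elements of
\[
\I_q=\{\mu\in\M:\ qM_*(\mu)+h(\mu)=P(q)\}.
\]

\begin{de}
The family $\{M_i\}_{i=1}^\ell$ is \emph{irreducible} if $\{0\}$ and $\F^d$
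are the only subspaces that every $M_i$ maps into themselves. It is
\emph{non-trivial} if it has non-zero products of every length.
\end{de}

\begin{pro}[{\cite[Proposition 1.2]{FK11}}]\label{pro-irr}
Suppose that $\{M_i\}_{i=1}^\ell$ is irreducible and that some $M_i$ is
non-zero. Let $q>0$. Then $P(q)$ is finite and $\I_q$ consists of a single
measure $\mu_q$. This measure is ergodic, and there is $C\ge1$ such that
\begin{equation}\label{e-gibbs}
C^{-1}e^{-|J|P(q)}\|M_J\|^q\le\mu_q([J])\le Ce^{-|J|P(q)}\|M_J\|^q
\qquad(J\in\Sigma^*).
\end{equation}
\end{pro}

For a general family, fix an invertible matrix $T$ such that
\begin{equation}\label{e-block}
T^{-1}M_iT=\bigl(A_i^{(j,k)}\bigr)_{1\le j,k\le t},
\qquad A_i^{(j,k)}=0\ \text{ for }j>k,
\end{equation}
where the block $A_i^{(j,k)}$ has size $d_j\times d_k$ and each diagonal
family $\{A_i^{(j,j)}\}_{i=1}^\ell$ is irreducible or zero. Any basis adapted
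to a maximal chain of common invariant subspaces provides such a $T$. Let
$\Lambda$ be the set of those $j$ whose diagonal family is not zero. If
$\Lambda$ is empty, all products of length $t$ vanish, so
$\Lambda\ne\emptyset$ for a non-trivial family. For $j\in\Lambda$, we write
$P_j$, $A_*^{(j)}$ and $\mu_{j,q}$ for the pressure, the Lyapunov exponent
and the unique $q$-equilibrium state of the $j$-th diagonal family.

\begin{thm}[{\cite[Theorem 1.7]{FK11}}]\label{thm-main}
Let $\{M_i\}_{i=1}^\ell$ be non-trivial.
\begin{itemize}
\item[(i)] If $\mu\in\M$ is ergodic, then
$M_*(\mu)=\max_{j\in\Lambda}A_*^{(j)}(\mu)$.
\item[(ii)] On $(0,\infty)$, the function $P$ is finite, convex and equal to
$\max_{j\in\Lambda}P_j$.
\item[(iii)] For each $q>0$, the set $\I_q$ is the convex hull of
\[
\{\mu_{j,q}:\ j\in\Lambda,\ P_j(q)=P(q)\}.
\]
\end{itemize}
In particular, there are at most $d$ ergodic $q$-equilibrium states, and each
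satisfies \eqref{e-gibbs} for one of the diagonal families.
\end{thm}

\begin{re}
The proof of Proposition \ref{pro-irr} in \cite{FK11} follows Feng and Lau
\cite{FL02} and Bowen \cite{Bow75}. A Gibbs measure is obtained from two
successive weak limits, it is proved to be ergodic, and an entropy estimate
then excludes equilibrium states singular to it. The more general treatments
in \cite[\S\S4--5]{Fen11} and \cite[\S3]{KR14} also pass from the Gibbs
property to uniqueness through ergodicity.

Our proof has a single construction, Lemma \ref{lem-exist}, in which one
limit gives invariance and both Gibbs bounds with an explicit constant.
Applied to a perturbed weight, the same lemma shows that \emph{every}
equilibrium state obeys the lower Gibbs bound. Uniqueness and ergodicity then
follow from convexity. This dispenses with the upper estimate of the partition
sums, the Ces\`aro averages, the correlation inequality, and the approximation
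of singular measures by cylinders. The variational principle of \cite{CFH08}
is not assumed; for matrices it is a consequence of the proof.
\end{re}

\begin{re}
Several ingredients have earlier sources. The connecting property of
irreducible families is due to Feng \cite[Proposition 2.8]{Fen09}. The series
in Lemma \ref{lem-exist} is a two-sided version, for words, of Patterson's
construction \cite{Pat76}. Studying equilibrium states through perturbed
potentials goes back to Lanford and Robinson \cite{LR68}, and the principle
that uniformly comparable Gibbs states coincide is classical; see
\cite{BLP79}. We have not found the combination of these ideas in Lemma
\ref{lem-unique} in the literature. For additive potentials, a different
alternative to Bowen's argument concatenates words typical for two distinct
ergodic measures; see \cite{Pav19}.

Part (i) of Theorem \ref{thm-main} has precursors in \cite{FuKi83,Hen84}. In
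\cite{FK11} it is proved by expanding the off-diagonal blocks of a product and
applying a uniform version of the sub-additive ergodic theorem. We shrink
these blocks by conjugation instead. This device is taken from Morris
\cite[Proposition 2.5]{Mor16} and K\"aenm\"aki and Morris \cite[\S6]{KM18},
who combine it with the continuity of the pressure. Here it is enough that
\eqref{e-P} and \eqref{e-M} are infima.
\end{re}

\section{Proofs of the results}

Besides the Krein--Milman theorem, we use three textbook facts; see
\cite[Chapters 6, 8 and 10]{Wal82}. The entropy
$h(\mu)=-\lim_n\frac1n\sum_{J\in\Sigma_n}\mu([J])\log\mu([J])$ is affine and
upper semi-continuous on $\M$. The ergodic measures are the extreme points of
$\M$. Finally, by Kingman's theorem, for any family of matrices and any
ergodic $\mu$,
\begin{equation}\label{e-king}
\frac1n\log\|M_{x_1\cdots x_n}\|\longrightarrow M_*(\mu)
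\quad\text{for $\mu$-almost every $x\in\Sigma$}.
\end{equation}

By a \emph{weight} we mean a function $\phi\colon\Sigma^*\to[0,\infty)$ with
$\phi(\varnothing)=1$ and $\phi(IJ)\le\phi(I)\phi(J)$ for all $I,J$. For a
weight $\phi$ and $\mu\in\M$, set
\[
P_\phi=\lim_{n\to\infty}\frac1n\log\sum_{J\in\Sigma_n}\phi(J),\qquad
F_\phi(\mu)=\lim_{n\to\infty}\frac1n\sum_{J\in\Sigma_n}
\mu([J])\log\frac{\phi(J)}{\mu([J])}.
\]
The difference $F_\phi(\mu)-h(\mu)$ is both the limit and the infimum of
$\frac1n\sum_{J\in\Sigma_n}\mu([J])\log\phi(J)$. Hence $F_\phi$ is affine and
upper semi-continuous. Jensen's inequality gives
\begin{equation}\label{e-jensen}
F_\phi(\mu)\le P_\phi\qquad(\mu\in\M).
\end{equation}
Therefore, when $P_\phi$ is finite, $\I(\phi)=\{\mu\in\M:F_\phi(\mu)=P_\phi\}$
is a compact convex \emph{face} of $\M$: if it contains $a\mu+(1-a)\nu$, where
$\mu,\nu\in\M$ and $0<a<1$, then it contains $\mu$ and $\nu$. In particular,
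its extreme points are ergodic. For $\phi(J)=\|M_J\|^q$ we have
$P_\phi=P(q)$, $F_\phi=qM_*+h$ and $\I(\phi)=\I_q$.

Let $r\ge0$ be an integer and $0<c\le1$. We call a weight $\phi$
\emph{$(r,c)$-admissible} if $-\infty<P_\phi<0$ and
\begin{equation}\label{e-connect}
\max_{|K|\le r}\phi(IKJ)\ge c\,\phi(I)\phi(J)\qquad(I,J\in\Sigma^*).
\end{equation}
The sign of $P_\phi$ is only a convenient normalization. We write
$\widehat\phi(J)=e^{-|J|P_\phi}\phi(J)$.

\begin{lem}\label{lem-exist}
Let $\phi$ be $(r,c)$-admissible and put $\gamma=c^2/(r+1)^2$. Then there is
$\mu\in\I(\phi)$ such that
\begin{equation}\label{e-gibbs2}
\gamma\,\widehat\phi(J)\le\mu([J])\le\gamma^{-1}\widehat\phi(J)
\qquad(J\in\Sigma^*).
\end{equation}
\end{lem}

\begin{proof}
For $P_\phi<s<0$, the weight $\phi_s(J)=e^{-s|J|}\phi(J)$ also satisfies
\eqref{e-connect}, because $e^{-s|K|}\ge1$. The sum
$S_s=\sum_{J\in\Sigma^*}\phi_s(J)$ is finite. It tends to infinity as
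$s\downarrow P_\phi$, since $\sum_{J\in\Sigma_n}\phi(J)\ge e^{nP_\phi}$ by
sub-additivity. Define
\[
m_s(J)=S_s^{-2}\sum_{U,V\in\Sigma^*}\phi_s(UJV).
\]
We claim that
\begin{equation}\label{e-ms}
\gamma\,\phi_s(J)\le m_s(J)\le\phi_s(J).
\end{equation}
The upper bound follows from $\phi_s(UJV)\le\phi_s(U)\phi_s(J)\phi_s(V)$. For
the lower bound, use \eqref{e-connect} twice to choose, for each pair $(U,V)$,
words $K,L$ of length at most $r$ with
\[
\phi_s(UKJLV)\ge c^2\phi_s(U)\phi_s(J)\phi_s(V).
\]
The map $(U,V)\mapsto(UK,LV)$ is at most $(r+1)^2$-to-one, as $(U,V)$ can be
recovered from its image and the lengths $|K|,|L|$. Summing over $(U,V)$
gives \eqref{e-ms}.

The sum $\sum_{i=1}^\ell m_s(Ji)$ consists of the terms of $m_s(J)$ with
$V\ne\varnothing$. Thus
\[
0\le m_s(J)-\sum_{i=1}^\ell m_s(Ji)=S_s^{-2}\sum_{U\in\Sigma^*}\phi_s(UJ)
\le\frac{\phi_s(J)}{S_s},
\]
and symmetrically the same bounds hold for $m_s(J)-\sum_im_s(iJ)$. By
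\eqref{e-ms} and a diagonal argument, there is a sequence $s\downarrow P_\phi$
along which every $m_s(J)$ converges. The limits satisfy
\[
m(J)=\sum_{i=1}^\ell m(Ji)=\sum_{i=1}^\ell m(iJ),\qquad
\gamma\,\widehat\phi(J)\le m(J)\le\widehat\phi(J).
\]
In particular $\gamma\le m(\varnothing)\le1$, so
$\mu([J])=m(J)/m(\varnothing)$ defines a measure $\mu\in\M$ satisfying
\eqref{e-gibbs2}. Since $\phi(J)/\mu([J])\ge\gamma e^{|J|P_\phi}$ whenever
$\mu([J])>0$, we have $F_\phi(\mu)\ge P_\phi$. By \eqref{e-jensen},
$\mu\in\I(\phi)$.
\end{proof}

\begin{lem}\label{lem-unique}
The measure $\mu$ of Lemma \ref{lem-exist} is the only element of $\I(\phi)$.
Consequently, it is ergodic.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e-lower}
\nu([W])\ge\frac\gamma8\,\widehat\phi(W)
\qquad\text{for all }\nu\in\I(\phi)\text{ and }W\in\Sigma^*.
\end{equation}
We may assume $W\ne\varnothing$. Let $N(J)$ count the occurrences of $W$ in
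$J$, overlaps allowed. At most $|K|+|W|$ occurrences in $IKJ$ lie neither
within $I$ nor within $J$, so
\[
N(I)+N(J)\le N(IKJ)\le N(I)+N(J)+|K|+|W|.
\]
Penalize $W$ by setting
\[
\psi(J)=\theta^{N(J)}\phi(J),\qquad
\theta=2^{-1/(r+|W|)}\in[\tfrac12,1).
\]
The first inequality for $N$, with $K=\varnothing$, shows that $\psi$ is a
weight. The second shows that $\psi$ satisfies \eqref{e-connect} with $c/2$ in
place of $c$. Also $P_\phi+\log\theta\le P_\psi\le P_\phi$, since
$0\le N(J)\le|J|$. Hence $\psi$ is $(r,c/2)$-admissible, and Lemma
\ref{lem-exist} provides $\eta\in\I(\psi)$ with
\[
\eta([W])\ge\frac\gamma4\,e^{-|W|P_\psi}\,\theta\,\phi(W)
\ge\frac\gamma8\,\widehat\phi(W).
\]
For $\xi\in\M$ and $n\ge|W|$, invariance gives
$\sum_{J\in\Sigma_n}\xi([J])N(J)=(n-|W|+1)\xi([W])$. Therefore
$F_\psi(\xi)=F_\phi(\xi)+\xi([W])\log\theta$. Using \eqref{e-jensen} for
$\psi$ and then for $\phi$, we get
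\[
P_\phi+\nu([W])\log\theta=F_\psi(\nu)\le F_\psi(\eta)
\le P_\phi+\eta([W])\log\theta.
\]
As $\log\theta<0$, this means $\nu([W])\ge\eta([W])$, and \eqref{e-lower}
follows.

By \eqref{e-lower} and \eqref{e-gibbs2}, every element of $\I(\phi)$ is at
least $\delta\mu$ on all cylinders, where $\delta=\gamma^2/8$. Given
$\nu\in\I(\phi)$, let $a\in[\delta,1]$ be the largest number such that
$\nu\ge a\mu$ on all cylinders. If $a<1$, then $\nu'=(\nu-a\mu)/(1-a)$ belongs
to $\M$, and hence to the face $\I(\phi)$. But then
\[
\nu=a\mu+(1-a)\nu'\ge\bigl(a+(1-a)\delta\bigr)\mu
\]
on all cylinders, contrary to the choice of $a$. So $a=1$, and $\nu=\mu$
because both are probability measures. Being an extreme point of $\I(\phi)$,
the measure $\mu$ is ergodic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-irr}]
Multiplying the matrices by $\lambda>0$ adds $q\log\lambda$ to $P(q)$ and to
$qM_*$, and affects neither $\I_q$ nor \eqref{e-gibbs}. We may thus assume
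$P(q)<0$. By the two lemmas, it suffices to show that $\phi(J)=\|M_J\|^q$ is
admissible.

Choose $r$ so that the matrices $M_K$ with $|K|\le r$ span the same linear
space as all the $M_K$. Let $X,Y$ be non-zero $d\times d$ matrices. The images
of the matrices $M_KY$, $K\in\Sigma^*$, span a non-zero invariant subspace,
which must be $\F^d$. So $XM_KY\ne0$ for some $K$, and by linearity for some
$K$ with $|K|\le r$. The continuous function $\max_{|K|\le r}\|XM_KY\|^q$
therefore has a lower bound $c\in(0,1]$ on the compact set
$\{\|X\|=\|Y\|=1\}$. By homogeneity, \eqref{e-connect} holds.

Finally, take $i$ with $M_i\ne0$ and put $b=\min\{1,c\phi(i)\}$. Start from
$J_0=\varnothing$ and let $J_{n+1}=J_nKi$, with $K$ given by
\eqref{e-connect}. Then $|J_n|\ge n$ and $\phi(J_n)\ge b^n\ge b^{|J_n|}$, so
$P(q)\ge\log b>-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A simultaneous conjugation changes the norms $\|M_J\|$ by a bounded factor,
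so it preserves $P$ and $M_*$. We may thus assume that $T$ is the identity in
\eqref{e-block}. Let $D_i$ be the block diagonal part of $M_i$, and let $P_D$
and $D_*$ be the pressure and the Lyapunov exponent of $\{D_i\}_{i=1}^\ell$.
Since $D_J$ is the block diagonal part of $M_J$,
\begin{equation}\label{e-max}
\|D_J\|=\max_{j\in\Lambda}\|A_J^{(j,j)}\|\le\|M_J\|
\qquad(J\ne\varnothing).
\end{equation}
For $\varepsilon>0$, let $R_\varepsilon$ be the diagonal matrix that
multiplies the $j$-th block of coordinates by $\varepsilon^j$. Then
$R_\varepsilon^{-1}M_iR_\varepsilon$ has blocks $\varepsilon^{k-j}A_i^{(j,k)}$
and tends to $D_i$ as $\varepsilon\to0$. Because \eqref{e-P} and \eqref{e-M}
are infima and are invariant under conjugation, for every $n$ and $\mu\in\M$,
\begin{align*}
P(q)&\le\frac1n\log\sum_{J\in\Sigma_n}
\|R_\varepsilon^{-1}M_JR_\varepsilon\|^q,\\
M_*(\mu)&\le\frac1n\sum_{J\in\Sigma_n}\mu([J])
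\log\|R_\varepsilon^{-1}M_JR_\varepsilon\|.
\end{align*}
Letting $\varepsilon\to0$ and then $n\to\infty$ gives $P\le P_D$ and
$M_*\le D_*$. By \eqref{e-max}, in fact $P=P_D$ and $M_*=D_*$.

(i) Apply \eqref{e-king} to $\{D_i\}_{i=1}^\ell$ and to the diagonal families.
A limit commutes with a finite maximum, so \eqref{e-max} yields
$D_*(\mu)=\max_{j\in\Lambda}A_*^{(j)}(\mu)$.

(ii) By \eqref{e-max}, the sum $\sum_{J\in\Sigma_n}\|D_J\|^q$ lies between
$\max_{j\in\Lambda}\sum_{J\in\Sigma_n}\|A_J^{(j,j)}\|^q$ and $t$ times this
number. Hence $P_D=\max_{j\in\Lambda}P_j$, which is finite by Proposition
\ref{pro-irr}. Convexity follows from H\"older's inequality in \eqref{e-P}.

(iii) If $P_j(q)=P(q)$, then \eqref{e-max} and \eqref{e-jensen} give
\[
P(q)=qA_*^{(j)}(\mu_{j,q})+h(\mu_{j,q})
\le qM_*(\mu_{j,q})+h(\mu_{j,q})\le P(q),
\]
so $\mu_{j,q}\in\I_q$. Conversely, an extreme point $\nu$ of $\I_q$ is
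ergodic. By (i), \eqref{e-jensen} and (ii), there is $j\in\Lambda$ with
\[
P(q)=qA_*^{(j)}(\nu)+h(\nu)\le P_j(q)\le P(q).
\]
Thus $P_j(q)=P(q)$, and $\nu=\mu_{j,q}$ by Proposition \ref{pro-irr}. The
Krein--Milman theorem now gives (iii), since the convex hull of a finite set
is closed. The last assertion follows because an ergodic element of $\I_q$ is
an extreme point of it, and $t\le d$.
\end{proof}

\section{Extensions and remarks}

In the irreducible case, \cite[Proposition 1.2]{FK11} also states that
$P'(q)=M_*(\mu_q)$. This was not needed above, but the usual convexity
argument recovers it. By \eqref{e-jensen}, $M_*(\mu_u)$ is a subgradient of
$P$ at $u$ for each $u>0$. Let $u\to q$ from one side, along a sequence for
which $\mu_u$ converges to some $\nu$, and let $\beta$ be the derivative of
$P$ at $q$ from that side. Then $M_*(\mu_u)\to\beta$ and
$h(\mu_u)\to P(q)-q\beta$. Upper semi-continuity gives $M_*(\nu)\ge\beta$ and
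$h(\nu)\ge P(q)-q\beta$, and \eqref{e-jensen} forces equality in both. Hence
$\nu=\mu_q$, and both one-sided derivatives equal $M_*(\mu_q)$.

Lemmas \ref{lem-exist} and \ref{lem-unique} do not involve matrices. Let
$\phi$ be any weight that satisfies \eqref{e-connect} and is positive on some
letter. Then $P_\phi$ is finite, as in the proof of Proposition
\ref{pro-irr}, and $e^{-s|J|}\phi(J)$ is admissible for large $s$. So $\phi$
has a unique equilibrium state, which is ergodic and has the Gibbs property.
This reproves \cite[Theorem 5.5]{Fen11} for such weights. It covers the
singular value function whenever that function satisfies \eqref{e-connect}.
Taking for $\phi$ the indicator function of the language of a subshift with
specification, we also recover Bowen's theorem \cite{Bow74} that such a
subshift has a unique measure of maximal entropy.

\end{document}
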